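\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{Distributed inference over unknown directed networks: Flooding is nearly optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $N^{o(1)}$, how much $N$ agents can gain by cooperating over a directed network whose topology they do not know. In each round, every agent makes one observation and broadcasts $B$ bits to whoever hears it. If the links are bidirectional, or if the topology is known, a number of rounds proportional to the diameter suffices to multiply the error exponent of an isolated agent by a factor of order $N$. We prove that this fails on unknown directed networks: the largest gain that any algorithm can guarantee at time $t$ is $\min\{N,tB\}$, up to a factor $N^{o(1)}$, even when the diameter is sublogarithmic. Flooding a few agents' sample means, with no aggregation at all, attains this gain. The converse covers nonlinear and randomized algorithms with unique identifiers and unlimited memory, and it holds at every time and accuracy. Consequently, approaching the fusion center takes $N^{1-o(1)}$ bits per link, and so does any distributed design of consensus weights with a near-uniform Perron vector and fast mixing. The proof uses a layered network in which useful neighbors hide among shared ones, and controls a high moment of the log-likelihood ratio from layer to layer under arbitrary feedback.
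\end{abstract}

\section{Introduction}
\label{sec-Intro}

Sensors, robots and learning agents are deployed in large numbers because many noisy measurements are more informative than one. A fusion center that collects the data of $N$ identical agents has an error exponent $N$ times that of a single agent. A basic goal of distributed inference is to keep this gain when the agents can talk only to their neighbors.

Wireless links are often one-way, so that an agent knows whom it hears but not who hears it. Consensus+innovations algorithms suit this situation, since each agent only averages what it receives. Bajovi\'c, Moura, Xavier and Sinopoli~\cite{BMXS} showed that the gain of these algorithms lies between $1$ and $N$. For constant weights, they expressed the gain through the left Perron vector of the weight matrix and optimized the weights. That optimization is carried out by a designer who knows the graph. The standard methods that do without a designer learn the Perron vector by exchanging vectors with $N$ entries~\cite{Xi,Liang}.

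In this paper we ask what gain \emph{any} algorithm can guarantee at time $t$, when nobody knows the graph and messages have $B$ bits. A short message can summarize arbitrarily many measurements, so one might hope for a gain of order $N$ as soon as information has had time to cross the network. We show that, in the worst case, such summaries are of almost no use.

\mypar{Contributions} Our main result, Theorem~\ref{thm-main}, is a lower bound on the error probability of every distributed detection algorithm, for general observation distributions. For each $\epsilon>0$, there are strongly connected networks of constant diameter on which the gain is $O(N^{\epsilon}tB)$. With diameter $O(\log^{2/3}N)$, the factor $N^\epsilon$ improves to $N^{o(1)}$. For Gaussian estimation, Theorem~\ref{thm-gauss} matches this bound by flooding, and so identifies the minimax gain as $\min\{N,tB\}$ up to a factor $N^{o(1)}$. With messages of logarithmic length, the time needed to approach the fusion center is therefore $N^{1-o(1)}$, whereas on bidirectional networks it is proportional to the diameter. Finally, Corollary~\ref{cor-design} shows that the weight design of~\cite{BMXS} cannot be carried out by the agents themselves with fewer than $N^{1-o(1)}$ bits per link.

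\mypar{Related work} References~\cite{NonGauss,BMXS,Bajovic24} study the large deviations of consensus+innovations algorithms for fixed $N$ and $t\to\infty$. Reference~\cite{Carpentiero} gives a limit for all decentralized decision rules. Its messages are unrestricted, and the resulting loss is a constant factor in the error probability. Reference~\cite{Liang} proves linear speedup for stochastic optimization with row-stochastic weights, using an $N$-dimensional auxiliary iteration, together with a lower bound for linear-span methods that use a prescribed matrix. References~\cite{Duchi,Barnes} bound the estimation error under bit constraints when the architecture is known; in that setting, a logarithmic number of bits per agent suffices for a scalar mean.

Closest to our work are the lower bounds for computation in directed broadcast networks. Reference~\cite{HT} shows that anonymous deterministic agents cannot compute averages. Kuhn and Oshman~\cite{KO} allow identifiers, and prove that approximating $N$ with relative error $\epsilon$ takes $\Omega(\min\{N,\epsilon^{-2}\}/B)$ rounds; reference~\cite{DKO} treats a problem related to finding a rooted spanning tree. The idea of reducing two-party communication problems to directed aggregation comes from these two papers. Their bounds, however, concern prescribed computations. Counting within a constant factor is easy~\cite{MS}, and a good estimator needs neither a spanning tree nor an accurate sum. To our knowledge, no earlier result rules out a gain of order $N$ after polylogarithmically many rounds. We also use the information-theoretic argument for set disjointness from~\cite{BJKS} and the pipelined flooding of~\cite{Topkis}; the versions that we need are proved in the appendices.

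\mypar{Notation} We write $[r]=\{1,\dots,r\}$ and $x_+=\max\{x,0\}$. The symbol $\log$ is the natural logarithm, $\TV$ is the total variation distance (half the $L^1$ distance), $\|\cdot\|$ is the Euclidean norm, and $e_i$ is the $i$-th canonical vector. The indicator of an event $\mathcal E$ is $1_{\mathcal E}$.

\mypar{Paper organization} Section~\ref{sec-Setup} describes the model. Section~\ref{sec-Pre} collects tools and two benchmark algorithms. Section~\ref{sec-Limits} states the performance limits, and Section~\ref{sec-Design} applies them to network design. Section~\ref{sec-Proof} proves the main theorem, with the supporting lemmas proved in the appendices. Section~\ref{sec-Concl} concludes.

\section{Problem setup}
\label{sec-Setup}

\mypar{Network observations} There are $N\geq2$ agents, also called nodes. In round $s=1,\dots,t$, agent $i$ observes $Z_{i,s}$. The observations are independent and identically distributed (i.i.d.) across agents and rounds, with distribution $f_\theta$. In the \emph{detection} problem, $\theta\in\{0,1\}$, and $f_0,f_1$ are mutually absolutely continuous. In the \emph{estimation} problem, $f_\theta=\mathcal N(\theta,1)$ with $\theta\in[0,1]$, and an accuracy $\zeta\in(0,1/2]$ is given.

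\mypar{Inter-agent communication} The network is a fixed directed graph $G$ whose nodes carry distinct identifiers from $\{0,1,\dots,N^4\}$. We let $O_i$ be the set of nodes that $i$ hears. We let $\mathcal G(N,D)$ be the finite set of such networks in which every node can reach every other node in at most $D$ hops. In each round, every agent makes its observation, broadcasts one message of $B$ bits, and then receives the messages of the agents in $O_i$. After round $t$, agent $i$ outputs a decision or an estimate $X_{i,t}$.

\begin{assumption}[Algorithm model]
\label{ass-alg}
The messages and the output of agent $i$ are arbitrary measurable functions of:
\begin{enumerate}
\item its identifier and the identifiers of the agents in $O_i$;
\item its observations so far, and the messages it has received, labeled by sender;
\item a random seed shared by all agents and independent of the observations.
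\end{enumerate}
These functions may depend on $N,D,B,t,\zeta$ and on the family $\{f_\theta\}$, but not on $G$.
\end{assumption}

Memory and computation are unlimited, and private randomness is a special case of the shared seed. As with the row-stochastic algorithms of~\cite{BMXS,Xi,Liang}, an agent is not told who, or how many, hear it.

\mypar{Error probabilities and gain} We study the minimax error probabilities
\begin{align*}
P^{\rm det}&=\inf_{\text{algorithms}}\ \max_{G\in\mathcal G(N,D),\,i}\ \tfrac12\big[\Prob_0(X_{i,t}\ne0)+\Prob_1(X_{i,t}\neq1)\big],\\
P^{\rm est}&=\inf_{\text{algorithms}}\ \max_{G\in\mathcal G(N,D),\,i}\ \sup_{\theta\in[0,1]}\Prob_\theta\big(|X_{i,t}-\theta|\ge\zeta\big).
\end{align*}
Averaging the observations of $\kappa$ agents gives an exponent of order $\kappa t\zeta^2$ and a mean square error $1/(\kappa t)$. We refer to the factor $\kappa$ in such expressions as the \emph{gain}. It is $1$ for an isolated agent and $N$ for a fusion center.

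\section{Preliminaries}
\label{sec-Pre}

\subsection{Testing and concentration inequalities}

If $S=\log(dP_1/dP_0)$, then
\begin{equation}
\label{eq-tanh}
|dP_1-dP_0|=\tanh(|S|/2)\,(dP_0+dP_1).
\end{equation}
We will also use $\log\cosh(x/2)\le\min\{x^2/8,|x|/2\}$ and, for $x\geq0$, $\frac23\min\{1,x\}\le\tanh x\le\min\{1,x\}$. The first lemma is a form of Le Cam's inequality~\cite[Ch.~2]{Tsybakov}.

\begin{lemma}
\label{lem-lecam}
Every test between $P_0$ and $P_1$ has average error probability at least $\frac14(\int\sqrt{dP_0\,dP_1})^2$. In particular, if for some probability measure $Q$ and finitely many random variables $S_T$,
\begin{equation}
\label{eq-product}
\frac{dP_\theta}{dQ}=\prod_T\frac{2e^{\theta S_T}}{1+e^{S_T}},\qquad\theta=0,1,
\end{equation}
then the average error probability is at least $\frac14\exp\big(-2\,\E_Q\sum_T\log\cosh(S_T/2)\big)$.
\end{lemma}
\begin{proof}
The average error is at least $\frac12\int\min\{dP_0,dP_1\}$, and the Cauchy--Schwarz inequality gives $(\int\sqrt{dP_0dP_1})^2\le2\int\min\{dP_0,dP_1\}$. Under~\eqref{eq-product}, $\int\sqrt{dP_0dP_1}=\E_Q\prod_T1/\cosh(S_T/2)$, and Jensen's inequality applies.
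\end{proof}

To send real numbers with finitely many bits, we let $\psi$ be the projection onto $[-1/\zeta,\,1+1/\zeta]$.

\begin{lemma}
\label{lem-clip}
Let $Y_1,\dots,Y_N$ be i.i.d. $\mathcal N(\theta,\varsigma^2)$ with $\theta\in[0,1]$ and $\varsigma\le1$, and let $\alpha$ be a probability vector. If $|X-\sum_j\alpha_j\psi(Y_j)|\le\zeta/4$, then
\[
\Prob(|X-\theta|\ge\zeta)\le\min\Big\{2e^{-\zeta^2/(8\varsigma^2\|\alpha\|^2)},\ \frac{4\varsigma^2\|\alpha\|^2}{\zeta^2}\Big\}.
\]
\end{lemma}
\begin{proof}
Since $(x-1/\zeta)_+\le\zeta x^2/4$, each end of the interval shifts the mean of $Y_j$ by at most $\zeta/4$, and the two shifts have opposite signs. So $|X-\theta|\geq\zeta$ forces $\sum_j\alpha_j\psi(Y_j)$ to deviate from its mean by at least $\zeta/2$. This sum has variance at most $\varsigma^2\|\alpha\|^2$, and it is a $\varsigma\|\alpha\|$-Lipschitz function of a standard Gaussian vector. Chebyshev's inequality and Gaussian concentration~\cite[Thm.~5.6]{BLM} give the two bounds.
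\end{proof}

\subsection{Two benchmarks: aggregation and flooding}

The next theorem records what two standard algorithms achieve. The first adds the agents' sample means along a tree. The second only relays them, one by one. The proof is in Appendix~\ref{app-bench}.

\begin{theorem}
\label{thm-bench}
Consider the estimation problem. Let $b=\lceil5\log_2(N/\zeta)\rceil$, $B\ge b$ and $t\ge4D$.
\begin{enumerate}
\item If the agents know $G$, or if all links are bidirectional, there is an algorithm whose error probability at every node is at most $2e^{-Nt\zeta^2/24}$.
\item With no such assumption, $P^{\rm est}\le2e^{-\underline\kappa\, t\zeta^2/24}$, where $\underline\kappa=\min\{N,\,tB/(16b)\}$.
\end{enumerate}
\end{theorem}

\section{Performance limits for arbitrary algorithms}
\label{sec-Limits}

We now show that the gap between the two parts of Theorem~\ref{thm-bench} cannot be closed. In the detection problem, let
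\[
\xi=\sum_{s=1}^t\log\frac{df_1}{df_0}(Z_{i,s})
\]
be the log-likelihood ratio of the data of one agent.

\begin{theorem}
\label{thm-main}
Let $q\ge3$ be an integer, let $D\ge q^2+1$, and suppose that $\gamma:=\max_{\theta\in\{0,1\}}(\E_\theta|\xi|^q)^{1/q}$ is finite. Then, for all $N\ge2$ and $t,B\ge1$,
\begin{equation}
\label{eq-main}
P^{\rm det}\ \ge\ \frac14\exp\Big(-2^{12q^2}N^{13/q}\;tB\;\min\{\gamma,\gamma^2\}\Big).
\end{equation}
\end{theorem}

The quantity $\min\{\gamma,\gamma^2\}$ measures the information held by one agent; for fixed $f_0,f_1$, it is $O(t)$ by Minkowski's inequality. Theorem~\ref{thm-main} thus says that the network is worth no more than about $tB$ agents. It is proved in Section~\ref{sec-Proof}. For Gaussian observations, it gives the following two-sided result.

\begin{theorem}
\label{thm-gauss}
Let $q\geq 3$ be an integer, let $D\ge q^2+1$, and put $\overline\kappa=\min\{N,\,2^{13q^2}N^{13/q}\,tB\}$. Then
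\[
\tfrac14\,e^{-\overline\kappa\,t\zeta^2}\ \le\ P^{\rm est}\ \le\ 2\,e^{-\underline\kappa\,t\zeta^2/24}.
\]
The lower bound holds for all $t,B\ge1$, and the upper bound holds for $t\ge4D$ and $B\ge b$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm-bench}. For the lower bound, comparing $X_{i,t}$ with $\zeta$ gives a test between $\theta=0$ and $\theta=2\zeta$ that errs only if $|X_{i,t}-\theta|\ge\zeta$. Lemma~\ref{lem-lecam}, applied to all $Nt$ observations, gives $P^{\rm est}\geq\frac14e^{-Nt\zeta^2}$.

Next, with $\delta=2\zeta\sqrt t$, the variable $\xi$ has distribution $\mathcal N(\pm\delta^2/2,\delta^2)$, so $\gamma\le\delta^2/2+\sqrt q\,\delta$. Using $\gamma^2$ when $\delta\le1$ and $\gamma$ when $\delta>1$, we get $\min\{\gamma,\gamma^2\}\le2q\delta^2\le2^{q^2}t\zeta^2$. Theorem~\ref{thm-main} now gives the other term in $\overline\kappa$.
\end{proof}

For $q=\max\{3,\lceil(\log_2N)^{1/3}\rceil\}$, the factor $2^{13q^2}N^{13/q}$ equals $2^{O(\log^{2/3}N)}=N^{o(1)}$, and the required diameter is $O(\log^{2/3}N)$. Hence, for accuracies $\zeta\ge N^{-O(1)}$, both $\underline\kappa$ and $\overline\kappa$ equal
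\[
\min\{N,\,tB\}\cdot N^{\pm o(1)}.
\]

\begin{corollary}
\label{cor-mse}
In the setting of Theorem~\ref{thm-gauss}, with $N\ge4$, every algorithm satisfies
\[
\max_{G,i}\,\sup_\theta\,\E_\theta(X_{i,t}-\theta)^2\ge\frac1{4e\,\overline\kappa\,t}.
\]
In particular, for each $\epsilon>0$ there are constants $D$ and $c>0$ such that a mean square error of at most $C/(Nt)$ on all of $\mathcal G(N,D)$ requires $tB\ge cN^{1-\epsilon}/C$.
\end{corollary}
\begin{proof}
Take $\zeta=(\overline\kappa t)^{-1/2}$ in Theorem~\ref{thm-gauss} and apply Markov's inequality. For the second claim, take $q=\max\{3,\lceil13/\epsilon\rceil\}$.
\end{proof}

A stochastic gradient of $\frac12\E(x-Z)^2$ is equivalent to an observation $Z$. Corollary~\ref{cor-mse} therefore also bounds the time to linear speedup in decentralized stochastic optimization, already for identical scalar quadratic losses.

\begin{remark}
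For constant $D$, some factor polynomial in $N$ is unavoidable in $\overline\kappa$. Indeed, some node hears at least $N^{1/D}-1$ others. The node of largest in-degree can average their sample means and flood the result, which gives a gain of order $N^{1/D}$ in $O(D)$ rounds.
\end{remark}

\section{Network design}
\label{sec-Design}

For identical Gaussian agents and a constant stochastic weight matrix with left Perron vector $a$, the asymptotic gain of consensus+innovations is $1/\|a\|^2$~\cite{BMXS}. The design goal is thus a near-uniform $a$ together with fast mixing. In other words, the rows of the product of the weight matrices should quickly reach a squared norm of order $1/N$.

A designer who knows $G$ can make all rows exactly uniform in $2D$ rounds, by averaging along a shortest-path tree into one node and copying the result along a shortest-path tree out of it. The agents themselves cannot come close.

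\begin{corollary}
\label{cor-design}
Let $N\geq4$, and let $q,D$ be as in Theorem~\ref{thm-main}. Consider any protocol that satisfies Assumption~\ref{ass-alg} and ignores the observations. Suppose that, at the end of each round $s$, each agent $i$ determines the $i$-th row of a stochastic matrix $W_s$, and that this row is supported on $O_i\cup\{i\}$. Put $B'=B+\lceil\log_2(16Nt^2)\rceil$ and $\kappa=\min\{N,\,2^{13q^2}N^{13/q}\,2tB'\}$. Then, for some $G\in\mathcal G(N,D)$ and some $i$,
\[
\E\,\|e_i^\top W_t\cdots W_1\|^2\ge\frac1{32e\,\kappa}.
\]
\end{corollary}
\begin{proof}
Let $\zeta=(2\kappa t)^{-1/2}$. We build an estimator with horizon $2t$. In the first $t$ rounds, each agent $j$ forms the mean $Y_j$ of its observations. In the last $t$ rounds, the agents run the protocol and, alongside it, the iteration $x\leftarrow W_sx$ started from $x_j=\psi(Y_j)$. Before each step, every state is rounded to the nearest multiple of $\zeta/(2t)$.

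Since the matrices are stochastic, the rounding errors add up to at most $\zeta/4$. The rounded states take at most $8t/\zeta^2\le16Nt^2$ values, so messages of $B'$ bits suffice. By Lemma~\ref{lem-clip}, applied conditionally on the seed, the error probability at node $i$ is at most $8\kappa\,\E\|e_i^\top W_t\cdots W_1\|^2$. By Theorem~\ref{thm-gauss}, it is at least $1/(4e)$ in the worst case.
\end{proof}

The corollary includes protocols that first spend some rounds computing a constant matrix and then apply it; one takes $W_s$ to be the identity in the first phase. Thus the $N$-dimensional messages of~\cite{Xi,Liang} can be spread over time, but their total length cannot be reduced below $N^{1-o(1)}$.

\section{Proof of the lower bound}
\label{sec-Proof}

This section proves Theorem~\ref{thm-main}. In the network that we build, each internal node has a few children, which no other node hears, and many shared in-neighbors that look just like them. A node that adds up its inputs overcounts the shared ones. To discard them instead, it would have to solve a set disjointness problem.

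Two difficulties arise in repeating this construction over many layers. First, rare messages, such as a running maximum, pass through any number of layers, so the loss at one layer does not simply compound. We therefore track the $q$-th moment of a log-likelihood ratio. Its $q$-th root grows by a factor of about $4g^{1/q}$ per layer, while the number of nodes grows by a factor $g$. Second, the network is strongly connected, so there is feedback. We therefore bound the moment uniformly over all feedback rules.

Throughout, set
\begin{equation}
\label{eq-param}
m=tB,\qquad L=q^2,\qquad g=\lceil N^{1/L}\rceil,\qquad r=2^{17}g^{8q+6}m,\qquad\beta=4^Lg^q .
\end{equation}
Since $2\le g\le2N^{1/L}$, $10q+7\le13q$ and $20+5q^2+13q\le12q^2$, we have
\begin{equation}
\label{eq-constants}
6grL\beta^2=6\cdot2^{17}q^2\,2^{4q^2}g^{10q+7}m\le2^{12q^2}N^{13/q}m .
\end{equation}

If $r\ge N$, apply Lemma~\ref{lem-lecam} to all the observations, letting $Q$ give each agent an independent uniform hypothesis. This yields $P^{\rm det}\ge\frac14\exp(-N\min\{\gamma,\gamma^2\})$, which implies~\eqref{eq-main} by~\eqref{eq-constants}. From now on we assume $r<N$.

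We bound the error averaged over a distribution on $\mathcal G(N,D)$ that does not depend on the algorithm. We may therefore fix the seed and take the algorithm to be deterministic. We extend its rules arbitrarily to inputs that cannot occur on $\mathcal G(N,D)$, such as repeated identifiers. The proof has four steps.

\mypar{\underline{\emph{Step 1: The network}}} A \emph{tree} of height $\ell$ and type $\sigma\in\{0,1\}$ is a complete $g$-ary tree, with leaves at height $0$, in which each node $u$ independently receives:
\begin{enumerate}
\item an identifier, uniform on $[N^4]$;
\item a \emph{list}, which is the multiset formed by this identifier and $r-1$ further independent uniform elements of $[N^4]$;
\item $t$ i.i.d. observations with distribution $f_\sigma$;
\item unless $u$ is a leaf, independent \emph{wiring sets} $K_{u,1},\dots,K_{u,g}\subseteq[r]$. Each is generated by drawing $J$ uniformly from $[r]$ and including every $j\neq J$ independently with probability $1/4$.
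\end{enumerate}
The agents never see the lists. They are a device that will make the identifiers distinct without destroying independence.

A tree of height $\ell$ has $n_\ell=1+g+\dots+g^\ell$ nodes. Let $H\geq0$ be the largest integer with $gr(n_0+\dots+n_{H-1})\le N-1$. Since $grn_{L-1}\ge g^L\ge N$, we have $H\le L-1$. For each $\ell<H$, take $gr$ trees of height $\ell$, indexed by $(c,j)\in[g]\times[r]$, and call them the \emph{pool} $\mathcal P_\ell$. We write $\mathcal P_{<\ell}$ for $(\mathcal P_0,\dots,\mathcal P_{\ell-1})$.

Fewer than $grn_H$ further nodes are needed to reach $N-1$. As $n_{\ell+1}=gn_\ell+1$, they can be arranged greedily into fewer than $gr$ trees of height $H$ and at most $g$ trees of each smaller height. Altogether, there are at most $2grL$ trees. The last node is the \emph{hub}, with identifier $0$. The links are as follows:
\begin{itemize}
\item the hub hears the root of every tree, and every other node hears the hub;
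\item a node $u$ at height $\ell\ge1$ hears its $g$ children, and it hears the root of tree $(c,j)$ of $\mathcal P_{\ell-1}$ for all $c\in[g]$ and $j\in K_{u,c}$.
\end{itemize}
Every node reaches the hub in at most $L$ hops, so the diameter is at most $L+1\le D$.

Given their types, the trees and the hub's observations are independent. Under $P_\theta$, all trees and the hub have type $\theta$. Under the auxiliary measure $Q$, their types are independent and uniform. The identifiers, lists and wiring sets have the same distribution under all three measures.

Call the lists \emph{good} if their $(N-1)r<N^2$ entries are all distinct. By the union bound, this has probability at least $1/2$. Conditioned on good lists, $P_\theta$ describes a random network in $\mathcal G(N,D)$, whose distribution does not depend on $\theta$, with i.i.d. $f_\theta$ observations. It therefore suffices to bound the error of the hub under this conditioning.

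\mypar{\underline{\emph{Step 2: The likelihood ratio of one tree}}} Consider a tree of height $\ell$, and fix $\mathcal P_{<\ell}$. The \emph{header} $h$ of the tree consists of the lists of all its nodes and of the identifier and observations of its root. Its \emph{record} is $(h,y)$, where $y=(y_1,\dots,y_t)$ are the messages of the root.

Suppose that the hub is replaced by a device that sends a fixed sequence $\pi=(\pi_1,\dots,\pi_t)$, which we call the \emph{feedback}. Let $p_\sigma(y\mid h,\pi)$ be the conditional probability of $y$ for a tree of type $\sigma$. It depends on $\mathcal P_{<\ell}$ only through the identifiers and messages of the pool roots. Because $f_0$ and $f_1$ are mutually absolutely continuous, $p_0$ and $p_1$ vanish together. The log-likelihood ratio of the record is
\begin{equation}
\label{eq-S}
S=\xi+\log\frac{p_1(y\mid h,\pi)}{p_0(y\mid h,\pi)},
\end{equation}
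where $\xi$ is evaluated at the observations of the root.

A \emph{controller} is a rule that chooses each $\pi_s$ as a function of $h$ and $y_1,\dots,y_s$. A message sent in round $s$ depends on the feedback only through $\pi_1,\dots,\pi_{s-1}$. By induction on the rounds, we obtain the following principle.
\begin{quote}
$(\star)$ Under a controller, the root sends $y$ if and only if it sends $y$ under the fixed feedback with which the controller answers $y$. In that case, the two executions coincide.
\end{quote}
Under a controller, $S$ is evaluated at the realized feedback. Define
\[
M_{\ell,\sigma}=\max_{\text{controllers}}\E\big[\,|S|^q\ \big|\ \text{type }\sigma,\ \mathcal P_{<\ell}\big],\qquad M_\ell=M_{\ell,0}+M_{\ell,1}.
\]
These are functions of $\mathcal P_{<\ell}$, and the controller may depend on $\mathcal P_{<\ell}$. For each header there are only finitely many rules, so the maximum is attained by a measurable choice. The core of the proof is the next lemma, which we prove in Step~4.

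\begin{lemma}
\label{lem-key}
For all $\ell\le H$, we have $(\E_QM_\ell)^{1/q}\le4(4g^{1/q})^\ell\gamma\le\beta\gamma$.
\end{lemma}

\mypar{\underline{\emph{Step 3: From one tree to the network}}} Let the \emph{view} consist of the records of all trees and the observations of the hub. The hub's messages $\pi$ and its decision are functions of the view.

By the argument for $(\star)$, the likelihood of a view can be computed under the fixed feedback $\pi$ that the view determines. Under fixed feedback, expose the trees in order of increasing height. Given the lower trees, the records at height $\ell$ are independent, and their distributions depend only on the lower records. Under $Q$, each of these distributions is the equal mixture of the two types.

Hence~\eqref{eq-product} holds for the view, where $S_T$ is the ratio~\eqref{eq-S} of tree $T$, and where the hub contributes one more factor with $S_T=\xi$. There are $n\le3grL$ factors. The same formula holds conditionally on the lists, since they are part of the view and have the same distribution under all three measures.

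Fix a tree $T$ of height $\ell$. The rest of the network sees $T$ only through the identifier and messages of its root. Given all other trees and the hub's observations, the hub therefore acts as a controller for $T$. Lemma~\ref{lem-key} gives $\E_Q|S_T|^q\le(\beta\gamma)^q$, and this also holds for the factor of the hub. Thus $\Gamma:=\sum_T\log\cosh(S_T/2)$ satisfies
\[
\E_Q\Gamma\le\tfrac12\,n\beta^2\min\{\gamma,\gamma^2\}.
\]
Apply Lemma~\ref{lem-lecam} conditionally on the lists, and average over good lists using Jensen's inequality. Since $\Gamma\ge0$ and the lists are good with probability at least $1/2$, the average error of the hub is at least
\[
\tfrac14\exp\big(-2\E_Q[\Gamma\mid\text{good}]\big)\ge\tfrac14\exp(-4\E_Q\Gamma)\ge\tfrac14\exp\big(-6grL\beta^2\min\{\gamma,\gamma^2\}\big).
\]
Together with~\eqref{eq-constants}, this proves~\eqref{eq-main}.

\mypar{\underline{\emph{Step 4: Proof of Lemma~\ref{lem-key}}}} For $\ell=0$, the messages of the root are determined by the header and the feedback. So $S=\xi$ and $M_0\le2\gamma^q$.

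Let $\ell\ge1$, and consider a tree of height $\ell$ with root $v$. Until the last paragraph of this step, we fix $\mathcal P_{<\ell-1}$ and the list, identifier and observations of $v$. The pool $\mathcal P=\mathcal P_{\ell-1}$ remains random, with its distribution under $Q$. Let $\mathbf T=(T_1,\dots,T_g)$ be the subtrees rooted at the children of $v$, and let $\mathcal L$ be the lists of their nodes. Fix a controller, which may depend on $\mathcal P$.

We write $\Prob_\sigma,\E_\sigma$ for this experiment when the subtrees have type $\sigma$. We write $\Prob^*_\sigma,\E^*_\sigma$ for the same experiment with the links from the children to $v$ deleted. The first of our two supporting lemmas says that this deletion is hardly noticeable. Its proof is in Appendix~\ref{app-dilution}.

\begin{lemma}
\label{lem-dilution}
The distributions of $(\mathcal P,\mathbf T,y)$ under $\Prob_\sigma$ and $\Prob_\sigma^*$ are within total variation distance $\epsilon:=8g\sqrt{m/r}$.
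\end{lemma}

The second says that common feedback cannot make two likelihood ratios large together more effectively than separate controllers can. Its proof is in Appendix~\ref{app-product}.

\begin{lemma}
\label{lem-product}
Fix $\mathcal P_{<k}$, and let two independent trees of height $k$ and type $\sigma$ receive the same feedback. Suppose that $\pi_s$ is a function of the two headers, of the messages of the two roots up to round $s$, and of a random variable independent of both trees. Then their log-likelihood ratios satisfy
\[
\E|S|^q\le M_{k,\sigma},\qquad\E\big[|S|^q|S'|^q\big]\le M_{k,\sigma}^2 .
\]
\end{lemma}

By induction, $M_{\ell-1}$ is almost surely finite. Let $\eta>0$ be any number with $\eta^q\ge M_{\ell-1}$. Let $S_1,\dots,S_g$ be the log-likelihood ratios of the subtrees, and let $\Sigma=\sum_cS_c$. Lemma~\ref{lem-product} applies to any two subtrees, with $\mathcal P$, the wiring sets of $v$ and the other subtrees as the independent variable. Hence, under each of $\Prob_\sigma$ and $\Prob^*_\sigma$,
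\begin{equation}
\label{eq-moments}
\E|S_c|^q\le\eta^q,\qquad\E\big[|S_c|^q|S_{c'}|^q\big]\le\eta^{2q}\quad(c\ne c').
\end{equation}

We next express the likelihood ratio of $v$ through $\Sigma$. Fix $(\mathcal P,\mathcal L)$ and a sequence $y$, and let $\pi$ be the controller's answer to $y$. Under this fixed feedback, let $\nu^y_\sigma$ be the distribution of the tuple $\rho$ of the records of the subtrees. Then $d\nu_1^y/d\nu_0^y=e^\Sigma$.

Let $k(y\mid\rho)$ be the probability, over the wiring sets of $v$, that $v$ sends $y$ given $\rho$ and $\pi$. Let $k^*(y)$ be the same probability when the links from the children are deleted. Neither depends on $\sigma$, and $k^*$ does not depend on $\rho$. By $(\star)$, given $(\mathcal P,\mathcal L)$, the pair $(\rho,y)$ has distribution $k(y\mid\rho)\nu^y_\sigma(d\rho)$ under $\Prob_\sigma$ and $k^*(y)\nu_\sigma^y(d\rho)$ under $\Prob^*_\sigma$. In both experiments, $\rho$ is the same function of $(\mathcal P,\mathbf T,y)$. Lemma~\ref{lem-dilution} therefore gives
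\begin{equation}
\label{eq-kk}
\E\sum_y\int|k-k^*|\,d\nu_\sigma^y\le2\epsilon,
\end{equation}
where the outer expectation is over $(\mathcal P,\mathcal L)$.

Put $p_\sigma=\int k\,d\nu_\sigma^y$ and $U=\log(p_1/p_0)$. The ratio~\eqref{eq-S} of the whole tree is $S=\xi+U$. Moreover, $U$ is the log-likelihood ratio of $\omega=(\mathcal P,\mathcal L,y)$ between $\Prob_1$ and $\Prob_0$.

\emph{The event $\mathcal E=\{|U|>\eta\}$ is rare.} Since $k^*$ does not depend on $\rho$, we have $p_1-p_0=\int(k-k^*)\,d(\nu^y_1-\nu^y_0)$. Using~\eqref{eq-tanh} twice, and then the Cauchy--Schwarz inequality with~\eqref{eq-kk},
\begin{align*}
(\E_0+\E_1)\tanh\frac{|U|}2=\E\sum_y|p_1-p_0|
&\le\sum_{\sigma=0,1}\E\sum_y\int|k-k^*|\tanh\frac{|\Sigma|}2\,d\nu_\sigma^y\\
&\le\sum_{\sigma=0,1}\sqrt{2\epsilon}\,\Big((\E_\sigma+\E_\sigma^*)\tanh^2\frac{|\Sigma|}2\Big)^{1/2}\\
&\le4g\sqrt\epsilon\,\min\{1,\eta/2\}.
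\end{align*}
The last inequality uses $\E\Sigma^2\le g^2\eta^2$, which follows from~\eqref{eq-moments}. By Markov's inequality and~\eqref{eq-param},
\begin{equation}
\label{eq-rare}
\Prob_0(\mathcal E)+\Prob_1(\mathcal E)\le6g\sqrt\epsilon\le g^{-2q}.
\end{equation}

\emph{On $\mathcal E$, only one child matters.} Let $S_{(1)}\ge S_{(2)}$ be the two largest of $|S_1|,\dots,|S_g|$, so that $|\Sigma|\le S_{(1)}+gS_{(2)}$. By~\eqref{eq-moments},
\[
\E_\sigma S_{(1)}^q\le g\eta^q,\qquad\E_\sigma S_{(2)}^{2q}\le\sum_{c<c'}\E_\sigma\big[|S_c|^q|S_{c'}|^q\big]\le g^2\eta^{2q}.
\]
The Cauchy--Schwarz inequality and~\eqref{eq-rare} give $\E_\sigma[S_{(2)}^q1_{\mathcal E}]\le g^{1-q}\eta^q$. By Minkowski's inequality,
\begin{equation}
\label{eq-onE}
\E_\sigma\big[|\Sigma|^q1_{\mathcal E}\big]\le2^qg\,\eta^q .
\end{equation}

\emph{The recursion.} From the definition of $p_\sigma$, we have $e^{U}=\E_0[e^{\Sigma}\mid\omega]$ and $e^{-U}=\E_1[e^{-\Sigma}\mid\omega]$. By Jensen's inequality,
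\[
\E_0[\Sigma\mid\omega]\le U\le\E_1[\Sigma\mid\omega].
\]
On $\{U>\eta\}$, the distribution of $\omega$ under $\Prob_0$ is dominated by that under $\Prob_1$. On $\{U<-\eta\}$, the reverse holds. Hence, for either $\sigma$,
\begin{align*}
\E_\sigma|U|^q&\le\eta^q+\E_1\big[|U|^q1_{\{U>\eta\}}\big]+\E_0\big[|U|^q1_{\{U<-\eta\}}\big]\\
&\le\eta^q+\E_1\big[|\Sigma|^q1_{\mathcal E}\big]+\E_0\big[|\Sigma|^q1_{\mathcal E}\big]\le3\cdot2^qg\,\eta^q,
\end{align*}
by the conditional Jensen inequality and~\eqref{eq-onE}. We may now let $\eta^q$ decrease to $M_{\ell-1}$.

This bound holds for every controller and for all values of the list, identifier and observations of $v$. Apply it to the controller that attains $M_{\ell,\sigma}$, and average over these values and over $\mathcal P_{<\ell-1}$. Writing $\beta_\ell=(\E_QM_\ell)^{1/q}$ and using $S=\xi+U$, we get
\[
(\E_QM_{\ell,\sigma})^{1/q}\le\gamma+2(3g)^{1/q}\beta_{\ell-1}.
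\]
Adding the two types and using $6^{1/q}\le2$ yields $\beta_\ell\le2\gamma+4g^{1/q}\beta_{\ell-1}$. Since $\beta_0\le2\gamma$, it follows that $\beta_\ell\le4(4g^{1/q})^\ell\gamma$. For $\ell\le L-1$, this is at most $(4g^{1/q})^L\gamma=\beta\gamma$. This proves Lemma~\ref{lem-key} and completes the proof of Theorem~\ref{thm-main}.\hfill$\square$

\section{Conclusion}
\label{sec-Concl}

We found the minimax gain of cooperation over unknown directed networks, up to a factor $N^{o(1)}$. It equals $\min\{N,tB\}$, and flooding attains it. The gain of order $N$ that a central designer can secure within a few diameters is thus out of reach of the agents themselves until nearly $N$ bits have crossed the links.

The result is a worst-case statement: the hard network depends on $tB$, and we have not tried to make the constants small. Two questions remain open. One is the exact size of the factor $N^{o(1)}$. The other is whether the bound persists on networks of small diameter when the agents know their out-degrees, as push-sum algorithms~\cite{KDG} assume. In our construction, this knowledge would reveal the shared nodes.

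\appendices

\section{Proof of Theorem~\ref{thm-bench}}
\label{app-bench}

In the first $\lfloor t/2\rfloor\ge t/3$ rounds, each agent $j$ forms the mean $Y_j$ of its observations. Its \emph{value} is $\psi(Y_j)$ rounded to the nearest multiple of $\zeta/2$. By Lemma~\ref{lem-clip}, the average of the values of $k$ fixed agents has error probability at most $2e^{-kt\zeta^2/24}$. A value has at most $6/\zeta^2$ possibilities. So $b$ bits can encode a pair (identifier, value), or a sum of at most $N$ values, or an empty symbol.

\emph{Part 1.} If $G$ is known, fix a root and a tree of shortest paths into it. If the links are bidirectional, such a tree is built in the first $D+1\le\lfloor t/2\rfloor$ rounds. The agents flood the smallest identifier for $D$ rounds. Each agent other than its owner takes as parent a neighbor from which it first heard this identifier, and then announces its parent.

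At least $2D$ rounds remain after the values are formed. For $D$ rounds, each agent sends its value plus the latest sums received from its children. The root then knows the sum of all $N$ values, and floods it in $D$ more rounds.

\emph{Part 2.} Call a pair (identifier, value) a token, and order the tokens by identifier. Let $n=\lfloor B/b\rfloor$. In each remaining round, every agent broadcasts the $n$ smallest tokens that it knows and has not yet sent, or all of them if there are fewer.

Fix a token $x$ and a shortest path $u_0,u_1,\dots$ from its owner. We claim that, after $s$ rounds of this phase, $u_d$ has sent either $x$ or at least $n(s-d)$ smaller tokens. This is trivial for $s\le d$, and we use induction on $s$.

Suppose that $s>d$ and that $u_d$ has not sent $x$ after round $s$. If $u_d$ sends $n$ smaller tokens in round $s$, the claim follows from the induction hypothesis. Otherwise, $u_d$ did not know $x$ at the start of round $s$, and by the end of that round it has sent all the smaller tokens that it knew at the start. Then $d\ge1$, and $u_{d-1}$ had not sent $x$ after round $s-1$. By induction, $u_{d-1}$ had sent at least $n(s-d)$ smaller tokens by then, and $u_d$ has forwarded all of them. This proves the claim.

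At least $D+\lfloor t/4\rfloor$ rounds are available. Hence every agent learns the $k=\min\{N,n\lfloor t/4\rfloor\}\ge\underline\kappa$ smallest tokens, and it outputs the average of their values.\hfill$\square$

\section{Proof of Lemma~\ref{lem-dilution}}
\label{app-dilution}

We first prove a variant of the set disjointness bound of~\cite{BJKS}, in which one party's input is revealed together with the transcript. Let $\mu$ be the following distribution of a pair of bits $(x_j,x'_j)$. A fair coin $\delta_j$ selects one of the two bits to be uniform, and the other bit is $0$. The bits are never both $1$, and $x_j=1$ has probability $1/4$.

\begin{lemma}
\label{lem-disj}
Alice holds $x\in\{0,1\}^r$ and Bob holds $x'\in\{0,1\}^r$. They run a deterministic protocol whose transcript $\Pi$ has $2m$ bits. Let $J$ be uniform on $[r]$, let the pairs $(x_j,x_j')$, $j\ne J$, be i.i.d. with distribution $\mu$, and let $x'_J=1$. Then the distributions of $(J,x',\Pi)$ for $x_J=1$ and for $x_J=0$ are within total variation distance $4\sqrt{m/r}$.
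\end{lemma}
\begin{proof}
First let all $r$ pairs be i.i.d. with distribution $\mu$. They are independent given $\delta=(\delta_j)$, so the conditional mutual informations satisfy
\[
\sum_jI(x_j,x_j';\Pi\mid\delta)\le I(x,x';\Pi\mid\delta)\le2m\log2 .
\]
Fix $j$ and the other coins $\delta_{-j}$. Let $P_{ik}$ be the distribution of $\Pi$ when $(x_j,x_j')=(i,k)$ and the other pairs are drawn given $\delta_{-j}$. Put $d_1=\TV(P_{00},P_{10})$ and $d_2=\TV(P_{00},P_{01})$.

By Pinsker's inequality, a fair bit that selects between two distributions at distance $d$ has mutual information at least $d^2/2$ with the outcome. Thus
\[
I(x_j,x'_j;\Pi\mid\delta)\ge\tfrac14\E(d_1^2+d_2^2)\ge\tfrac18\E(d_1+d_2)^2 .
\]
The average of $d_1+d_2$ over $j$ and $\delta_{-j}$ is therefore at most $4\sqrt{m/r}$.

For a deterministic protocol, the indicator of $\{\Pi=\tau\}$ has the form $\varphi(\tau,x)\chi(\tau,x')$. Given $\delta_{-j}$, the vectors $x_{-j}$ and $x'_{-j}$ are independent. So $P_{ik}(\tau)=\varphi_i(\tau)\chi_k(\tau)$, where $\varphi_i$ and $\chi_k$ are the averages of $\varphi$ and $\chi$ over these vectors.

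When $(x_j,x_j')=(i,1)$, the pair $(x'_{-j},\Pi)$ has probability $\Prob(x'_{-j}\mid\delta_{-j})\,\varphi_i(\tau)\chi(\tau,x')$. The distance between the cases $i=0$ and $i=1$ is therefore
\[
\sum_\tau(\varphi_0-\varphi_1)_+\,\chi_1\le\sum_\tau(\varphi_0-\varphi_1)_+\,\chi_0+\sum_\tau\varphi_0\,(\chi_1-\chi_0)_+=d_1+d_2 .
\]
Averaging over $J=j$ and $\delta_{-j}$ completes the proof.
\end{proof}

We now prove Lemma~\ref{lem-dilution}. Delete the links from the children to $v$ one at a time. It suffices to show that deleting the link from child $c$ changes the distribution of $(\mathcal P,\mathbf T,y)$ by at most $8\sqrt{m/r}$.

For every $c'\neq c$, condition on the subtree $T_{c'}$, the wiring set $K_{v,c'}$, and the pool trees $(c',j)$, $j\in[r]$. For the moment, give $T_c$ a uniform random type, so that it has the same distribution as a pool tree.

Let $F_j,F'_j$, $j\in[r]$, be i.i.d. trees of height $\ell-1$ with uniform types. Independently of them, draw $(J,x,x')$ as in Lemma~\ref{lem-disj}, and set
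\[
(R_j,C_j)=\begin{cases}(F_j,F_j'),&x_j'=0,\\(F_j',F_j),&x_j'=1.\end{cases}
\]
The trees $R_j,C_j$ are i.i.d. and independent of $(J,x,x')$. Define the remaining objects as follows:
\begin{itemize}
\item the pool tree $(c,j)$ is $R_j$;
\item the subtree $T_c$ is $C_J$, except that the list of each node is replaced by the multiset of the $r$ identifiers at that node's position in $C_1,\dots,C_r$;
\item the wiring set is $K_{v,c}=\{j\ne J:x_j=1\}$.
\end{itemize}
These objects are independent and have the distributions specified in Step~1.

If $j\ne J$ and $x_j=1$, then $x'_j=0$, so $F_j$ is the pool tree $(c,j)$. Also, $x_J'=1$, so $F_J$ is $T_c$ up to its lists, which do not affect its messages. Thus, letting $v$ hear the roots of the trees $F_j$ with $x_j=1$ gives the experiment with the link from child $c$ present when $x_J=1$, and with this link deleted when $x_J=0$.

Now fix all the trees $F_j,F_j'$, and regard them, together with everything conditioned on, as known to both Alice and Bob. Given the feedback so far, Alice can simulate the lower pools and all the known trees. From $x$, she can then compute the next message of $v$. From $x'$, Bob can compute the pool $\mathcal P$ and the lists $\mathcal L$, without knowing $J$. He can therefore compute the controller's next answer. Exchanging these messages is a deterministic protocol with transcript $\Pi=(y,\pi)$ of $2m$ bits.

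The triple $(\mathcal P,\mathbf T,y)$ is the same function of $(J,x',\Pi)$ in both experiments. By Lemma~\ref{lem-disj}, its two distributions are within distance $4\sqrt{m/r}$, and this remains true after averaging over everything that was fixed. Finally, condition on $T_c$ having type $\sigma$. This event has probability $1/2$ in both experiments, so the distance at most doubles.\hfill$\square$

\section{Proof of Lemma~\ref{lem-product}}
\label{app-product}

Condition on the independent random variable. Given the second tree as well, the feedback rule is a controller for the first tree, which proves the first inequality.

For the second, write $y^s=(y_1,\dots,y_s)$, and similarly $\pi^s$. Let $p(y_{s+1}\mid h,y^s,\pi^s)$ be the conditional distribution of the next message of the root under fixed feedback and type $\sigma$. On histories of positive probability, define $w_t=|S|^q$, which does not depend on $\pi_t$, and
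\[
w_s(h,y^s,\pi^{s-1})=\max_{\pi_s}\sum_{y_{s+1}}p(y_{s+1}\mid h,y^s,\pi^s)\,w_{s+1}(h,y^{s+1},\pi^s),\qquad1\le s<t .
\]
Let $w_0(h)=\sum_{y_1}p(y_1\mid h)\,w_1(h,y_1)$. This is the dynamic program for the best controller, so $\E w_0=M_{k,\sigma}$. Let $w'_s$ be the same quantities evaluated along the second tree.

Fix both headers and a joint history of messages and feedback up to round $s$. By the argument for $(\star)$, this history occurs if and only if each tree, run under the feedback of that history, produces its part of it. This is the intersection of an event for the first tree and an event for the second. The two trees thus remain independent given the history, and their next messages are independent with the conditional distributions $p$.

Whatever feedback is chosen, it follows that $\E[w_{s+1}w'_{s+1}\mid\text{history}]\le w_sw'_s$. Since the headers are independent,
\[
\E\big[|S|^q|S'|^q\big]=\E[w_tw_t']\le\E[w_0w_0']=M_{k,\sigma}^2 .
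\]
This completes the proof.\hfill$\square$

\end{document}
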